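\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The Bubble of the Black-to-White Hole Spinfoam: Convergence and Exact Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that the black-to-white hole amplitude of Soltani, Rovelli and Martin-Dussaud is finite. The contribution of large internal spins is not exponentially small, as had been suggested: it decays as $j^{-32}$, with a coefficient that we compute. The same holds, with an explicit exponent, for every layered refinement of the discretization.
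\end{abstract}

\maketitle

\section{Introduction}

\noindent
A black hole can be joined to a white hole by a metric that solves the Einstein equations outside a compact region $B$ \cite{HR}. What happens inside $B$ is a problem for quantum gravity, and it has been studied with spinfoams on several discretizations \cite{CRSV,CD,Frisoni,HQZ}. In \cite{II} (see also \cite{Soltani}), building on the boundary geometry found in \cite{I}, Soltani, Rovelli and Martin-Dussaud wrote the EPRL-KKL amplitude \cite{EPRL,KKL} for the tunnelling of the horizon on a two-complex with fourteen vertices. The twelve internal faces of this complex close into a sphere, or \emph{bubble}, and the sum over their spins is unbounded. Its convergence was left open, with a preliminary count suggesting that large spins are exponentially suppressed. Here we settle both points.

The sum converges absolutely for every smooth boundary state and every real Barbero-Immirzi parameter $\gamma$. The suppression, however, is a power law. If $w_j$ is the contribution of the configurations in which a chosen internal face has spin $j$, then
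\be
w_j=\frac{Q+o(1)}{(2j+1)^{32}}\qquad (j\to\infty).
\ee
We give $Q$ as an explicit integral. It is a positive semidefinite form in the past and future states, and it is nonzero for generic coherent boundary states. The proof covers a family of two-complexes that includes arbitrarily fine angular discretizations of $B$.

The group integrals at a single vertex are known to converge \cite{BB,EP,Kaminski}. The convergence of the spin sums was proved for the Barrett-Crane model in \cite{CPR}, and for an EPRL model with a rescaled vertex in \cite{MV}. The latter paper points out that the unmodified model requires the asymptotics of a vertex with some spins large and the others small. Bubbles of the unmodified model have been studied by stationary phase \cite{Riello}, by scaling estimates \cite{Dona} and numerically \cite{DFW}. The main step below is a uniform bound and an exact limit for a vertex whose large spins form a cycle.

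Section \ref{sec:disc} describes the two-complexes, and section \ref{sec:amp} defines the amplitude and states the results. Section \ref{sec:vertex} treats a single vertex. The sum over the bubble is performed in section \ref{sec:sum}. Section \ref{sec:nonzero} shows that the leading coefficient does not vanish. The estimates on $\mathrm{SL}(2,\mathbb C)$ matrix elements are derived in the appendix.

\section{Discretization of $B$}
\label{sec:disc}

\noindent
It is convenient to build the two-complex from its bubble. Let $\mathcal S$ be a cell decomposition of the two-sphere with $V$ vertices, $E$ edges and $N_f=2-V+E$ faces. We assume that each edge has two distinct endpoints and borders two distinct faces, and that each vertex $v$ has valence $n_v\ge3$. Choose any set of vertices and call them \emph{corners}. The two-complex $\mathcal C(\mathcal S)$ has the cells of $\mathcal S$ as internal cells, and in addition:
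\begin{itemize}
\item at each vertex, a past and a future boundary edge, each ending on a node;
\item over each edge $e=(v,v')$, a past face bounded by $e$, the past boundary edges of $v$ and $v'$ and a link, and likewise a future face;
\item at each corner, a face bounded by its two boundary edges and a link.
\end{itemize}
The exponent that governs the bubble is
\be
\omega=2E-V-2=\sum_v(n_v-1)-2\ \ge\ 2 .
\ee

The two-complex of \cite{II} is obtained when $\mathcal S$ is the rhombic dodecahedron. The eight vertices $\mathrm v^\pm_a$ are trivalent in $\mathcal S$ and are the corners, and the six vertices $\mathrm v_{ab}$ are four-valent in $\mathcal S$. There are 24 edges and 12 faces, so $\omega=32$.

The past boundary of $B$ is a shell between two spheres $S_\pm$. Call a triangulation of the shell \emph{layered} if all its points lie on $S_\pm$, and every simplex with points on only one sphere is contained in that sphere. Its middle section is a sphere tiled by triangles and quadrilaterals, one for each tetrahedron. Applied to such a triangulation, the construction of \cite{II} gives $\mathcal C(\mathcal S)$ with $\mathcal S$ dual to the tiling. If instead $\mathcal S$ is dual to a triangulated sphere and all vertices are corners, $\mathcal C(\mathcal S)$ is dual to a simplicial tent move.

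\section{Transition amplitude}
\label{sec:amp}

\noindent
We write $G=\mathrm{SL}(2,\mathbb C)$, $K=\mathrm{SU}(2)$, $d_j=2j+1$ and
\be
a_r=e^{r\sigma_3/2},\qquad m_\vartheta=e^{i\vartheta\sigma_3/2},\qquad \tau_s=e^{(1-i\gamma)s\sigma_3/2}.
\ee
The element $\tau_s$ is a screw motion: a boost by $s$ combined with a rotation by $-\gamma s$ about the same axis. Every $g\in G$ has the form $k a_rk'$ with $k,k'\in K$ and $r=r(g)\ge0$, and $r(g^{-1}g')$ is a distance in hyperbolic space. The Haar measure is $\dd g=\sinh^2 r\,\dd r\,\dd k\,\dd k'$, with $\dd k$ of total mass one. Another normalization multiplies the amplitude by a constant.

Let $\pi_j$ be the unitary representation $(\gamma j,j)$ on the Hilbert space $\mathcal H_j$. Let $H_j\subset\mathcal H_j$ be its spin $j$ subspace, with basis $u_{jm}$, and $\D^j(g)$ the compression of $\pi_j(g)$ to $H_j$. We set
\be
\phi_j(g)=\langle u_{jj},\pi_j(g)u_{jj}\rangle,\qquad \Xi(g)=\phi_0(g)=\frac{r}{\sinh r}.
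\ee
The variables of the spinfoam are:
\begin{itemize}
\item[] half-edge of $e$ at $v$ $\longleftrightarrow g_{ve}\in G$;
\item[] past and future boundary edges at $v$ $\longleftrightarrow x_v,\,x'_v\in G$;
\item[] internal face $f$ $\longleftrightarrow j_f\in\mathbb N/2$;
\item[] past and future faces over $e$ $\longleftrightarrow J_e,\,J'_e\in\mathbb N/2$;
\item[] corner face at $v$ $\longleftrightarrow \tilde J_v\in\mathbb N/2$.
\end{itemize}
A face amplitude does not depend on the orientation of the face (see the appendix). We therefore orient the internal faces coherently on the sphere, and the future links opposite to the past ones. A boundary spin network is then a pair $(\psi',\psi)$. The past state $\psi$ belongs to the tensor product $\mathcal K_{J,\tilde J}$ of the intertwiner spaces of the past nodes. The future state $\psi'\in\mathcal K_{J',\tilde J}$ enters as a bra.

Contract the intertwiners of $\psi$ with the matrices $\D^{J_e}(x_v^{-1}g_{ve})\,\D^{J_e}(g_{v'e}^{-1}x_{v'})$ along the past links. This leaves one free index at each corner, and we denote the result by $\psi(x,g)$. Define
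\be
\Psi_\psi(g)=\int\prod_v\dd x_v\ \Big[\bigotimes_{v\ \rm corner}\pi_{\tilde J_v}(x_v)\Big]\psi(x,g)\ \in\bigotimes_{v\ \rm corner}\mathcal H_{\tilde J_v}.
\ee
The scalar product of two such vectors supplies the matrices $\D^{\tilde J_v}(x_v'^{-1}x_v)$ of the corner faces. Hence the amplitude at fixed internal spins $\bj=(j_f)$ is
\be
W_\bj(\psi',\psi)=\int\dd' g\ \big\langle\Psi_{\psi'}(g),\Psi_\psi(g)\big\rangle\,
\prod_f d_{j_f}\Tr\prod_{v\in f}\D^{j_f}(g_{ve}^{-1}g_{ve'}),
\label{Wj}
\ee
where $f$ enters $v$ along $e$ and leaves it along $e'$. The prime on the measure means that one $g_{ve}$ per vertex is set to the identity. In \cite{II} the variable $x'_v$ is fixed instead. The two choices agree, because the integrand is invariant under left translations at each vertex and, as we show below, the integrals converge absolutely.

Choose an internal face $f_0$ and put
\be
w_j=\sum_{\bj:\ j_{f_0}=j}W_\bj,\qquad W=\sum_j w_j .
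\ee
The first sum is finite by the triangle inequalities. Let $\bar J$ be one plus the largest boundary spin. From now on $C$ denotes constants that may depend on the two-complex, but not on $\gamma$ or on the spins.

\begin{theorem}
\label{t1}
For all unit vectors $\psi,\psi'$ and all $j$,
\be
\sum_{\bj:\ j_{f_0}=j}|W_\bj(\psi',\psi)|\le C\bar J^{\,C}\,d_j^{-\omega}.
\ee
The bound remains true if $W_\bj$ is expanded in orthonormal internal intertwiners and the modulus is taken term by term.
\end{theorem}

\begin{theorem}
\label{t2}
As $j\to\infty$, the product $d_j^{\,\omega}\,w_j(\psi',\psi)$ converges to
\be
Q(\psi',\psi)=\frac1{(1+\gamma^2)^{\omega+2}}\int_{\mathbb R^{\omega+2}}\dd' s\ \big\langle\Psi_{\psi'}(\tau_s),\Psi_\psi(\tau_s)\big\rangle .
\label{Q}
\ee
Here $\Psi(\tau_s)$ is evaluated at $g_{ve}=\tau_{s_{ve}}$, with one $s_{ve}$ per vertex set to zero. In particular $Q(\psi,\psi)\ge0$.
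\end{theorem}

The spin network coefficients of a smooth boundary state $\chi$ decay faster than any power of $\bar J$. By Theorem \ref{t1} and dominated convergence, $W[\chi]$ is then an absolutely convergent series and $d_j^{\,\omega}w_j[\chi]\to Q[\chi]$. We shall also see that the amplitude $W^\Lambda$ with all internal spins at most $\Lambda$ satisfies
\be
W[\chi]-W^\Lambda[\chi]=\frac{Q[\chi]+o(1)}{(\omega-1)(2\Lambda)^{\omega-1}} .
\label{trunc}
\ee

The extrinsic coherent states used in \cite{I,II} are smooth. They have the heat kernel form \cite{Thiemann}
\be
\chi_{H,t}(h)=\int\prod_{\rm n}\dd k_{\rm n}\prod_{\ell=({\rm n},{\rm n}')}\sum_J d_J\,e^{-tJ(J+1)}\Tr D^J\big(k_{\rm n}h_\ell k_{{\rm n}'}^{-1}H_\ell^{-1}\big),
\ee
with width $t>0$ and labels $H_\ell\in G$. Let $\ev:\mathcal K_{J,\tilde J}\to\bigotimes H_{\tilde J_v}$ be the evaluation of a past state on the trivial $\mathrm{SU}(2)$ connection, with the corner indices left free.

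\begin{theorem}
\label{t3}
(i) If all boundary spins vanish, $Q>0$ for every $\gamma$.

(ii) For every $\gamma$ and $t$, $Q[\chi_{H,t}]\ne0$ for $H$ outside a proper analytic subset. For every $\gamma$ and $H$, it is nonzero for $t$ outside a discrete subset of $(0,\infty)$.

(iii) Suppose that $\ev\neq0$ on $\mathcal K_{J,\tilde J}$. Then, for $\gamma$ outside a discrete set, $Q(\psi,\psi)>0$ for all $\psi$ outside a proper subspace of $\mathcal K_{J,\tilde J}$.
\end{theorem}

\section{Large spins at a vertex}
\label{sec:vertex}

\noindent
At a vertex of valence $n$ in $\mathcal S$, the internal faces arrange the variables $g_{ve}$ in a cycle $g_1,\dots,g_n,g_{n+1}=g_1$. Put
\be
r_i=r(g_i^{-1}g_{i+1}),\qquad \Phi(g_1,\dots,g_n)=\int\dd x\prod_{i=1}^n\Xi(x^{-1}g_i).
\ee
For $g\in G$ write $\|g\|^2=\Tr g^\dagger g$ and $|g|_o^2=|g_{12}|^2+|g_{21}|^2$. The following estimates are proved in the appendix, uniformly in $j$ and $\gamma$. The first refers to the operator norm.
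\begin{align}
\|\D^j(g)\|&\le5\,\Xi(g),\label{E1}\\
|\phi_j(g)|&\le2\exp\big(-j\,|g|_o^2/(8\|g\|^2)\big),\label{E2}\\
\int\dd g\,|\phi_j(g)|\,e^{-\nu r(g)}&\le C_\nu\,d_j^{-2}\qquad(\nu>1),\label{E3}\\
\Phi^2&\le C_{\beta,n}\,e^{-\beta(r_1+\dots+r_n)}\qquad(\beta<1,\ n\ge3).\label{E4}
\end{align}

\begin{proposition}
Let $F$ be a continuous function on $G^n$, invariant under simultaneous left translations, with $|F|\le M\Phi^2$. With $g_1=1$, define
\be
I_\bj[F]=\int\dd g_2\cdots\dd g_n\ F(g)\prod_{i=1}^n\phi_{j_i}(g_i^{-1}g_{i+1}).
\ee
(a) The integral converges absolutely and $|I_\bj[F]|\le CM(\min_i d_{j_i})^{-2(n-1)}$.

(b) Let $j_i=j+\delta_i$ with $\delta_i$ fixed, and suppose that the integrand is invariant under each substitution $g_i\to g_im_\vartheta$. Then
\be
\lim_{j\to\infty}\big[(1+\gamma^2)d_j^2\big]^{n-1}I_\bj[F]=\int\dd s_2\cdots\dd s_n\ F(1,\tau_{s_2},\dots,\tau_{s_n}).
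\label{limit}
\ee
\end{proposition}

\begin{proof}
(a) Fix $\beta<1$ such that $\nu=\beta n/(n-1)>1$. Consider the region where $r_l$ is the largest of the $r_i$ and $r_l\ge R$. We bound $|\phi_{j_l}|$ by $Ce^{-\beta r_l}$ using \eqref{E1}, and $F$ using \eqref{E4}. Since $r_l$ is at least the average of the other $r_i$, the modulus of the integrand is at most
\be
CM\,e^{-\beta R}\prod_{i\ne l}|\phi_{j_i}(g_i^{-1}g_{i+1})|\,e^{-\nu r_i}.
\ee
The $n-1$ elements $g_i^{-1}g_{i+1}$ with $i\neq l$ can be taken as integration variables, each with the Haar measure. By \eqref{E3}, the region $\max_i r_i\ge R$ contributes at most $CMe^{-\beta R}(\min_i d_{j_i})^{-2(n-1)}$. Setting $R=0$ proves (a).

(b) Multiply $F$ by a continuous function of $\max_i r_i$ that equals one below $R$ and zero above $R+1$. By the last bound, this changes the left side of \eqref{limit} by $O(e^{-\beta R})$ uniformly in large $j$. By \eqref{E4}, the change on the right side also vanishes as $R\to\infty$. We may thus assume that the $g_i$ range over a compact set.

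On this set \eqref{E2} and the inequality $|gg'|_o\le\|g\|\,|g'|_o+|g|_o\|g'\|$ give, for large $j$,
\be
\prod_i|\phi_{j_i}(g_i^{-1}g_{i+1})|\le2^n\exp\Big(-\kappa j\sum_{i\ge2}|g_i|_o^2\Big)
\label{gauss}
\ee
with some $\kappa>0$. The region where some $|g_i|_o\ge1$ is therefore exponentially small. Elsewhere $|(g_i)_{11}(g_i)_{22}|\ge1/2$, and we can use the coordinates
\be
g=\begin{pmatrix}1&b/\sqrt{d_j}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c/\sqrt{d_j}&1\end{pmatrix}\tau_s\,m_\vartheta,\qquad
\dd g=\frac{\dd^2b\,\dd^2c}{4\pi^2d_j^2}\,\dd s\,\frac{\dd\vartheta}{4\pi},
\label{coord}
\ee
with $b,c\in\mathbb C$ and $0\le\vartheta<4\pi$. The $\vartheta_i$ integrals give one, and we set $\vartheta_i=0$. The $s_i$ are bounded and $d_j|g|_o^2=e^{-s}|b|^2+e^s|c|^2$. So \eqref{gauss} provides a Gaussian in $b_i,c_i$, independent of $j$, that dominates the integrand.

It remains to find the pointwise limit. We use the realization \eqref{rep} of all the $\pi_j$ on $L^2(\mathbb C)$, followed by the unitary rescaling $u(\zeta)\to d_j^{-1/2}u(\zeta/\sqrt{d_j})$. The element $\tau_s$ acts as $u(\zeta)\to e^{-s}u(e^{-(1-i\gamma)s}\zeta)$ for every spin, with no phase. For $j'=j+\delta$, $\zeta'=\zeta+b$ and $\lambda=1+c\zeta'/d_j$, the rescaled vector $\pi_{j'}(g)u_{j'j'}$ is
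\be
\sqrt{\frac{d_{j'}}{d_j}}\ \frac{\eta_{j'}(\lambda)\,e^{-s}}{|\lambda|^2}\Big(1+\frac{e^{-2s}|\zeta'|^2}{d_j|\lambda|^2}\Big)^{-1-j'+i\gamma j'} .
\ee
As $j\to\infty$ it converges pointwise to
\be
v_{b,c,s}(\zeta)=e^{-s}\exp\Big(i\,\mathrm{Re}\big[(\gamma-i)c\zeta'\big]-\tfrac12(1-i\gamma)e^{-2s}|\zeta'|^2\Big).
\ee
All these vectors have norm one, so the convergence also holds in $L^2$. Hence $\phi_{j_i}(g_i^{-1}g_{i+1})\to\langle v_i,v_{i+1}\rangle$, where $v_i=v_{b_i,c_i,s_i}$ and $v_1=v_{0,0,0}$. At the same time $F\to F(1,\tau_{s_2},\dots,\tau_{s_n})$, which does not depend on $b_i,c_i$.

Applying the Plancherel theorem in $c$ and then integrating over $b$ gives the Moyal identity \cite{Folland}
\be
\int\frac{\dd^2b\,\dd^2c}{4\pi^2}\ |v_{b,c,s}\rangle\langle v_{b,c,s}|=\frac{1}{1+\gamma^2}
\ee
for each $s$. Using it $n-1$ times, the integral of $\prod_i\langle v_i,v_{i+1}\rangle$ is $(1+\gamma^2)^{-(n-1)}\langle v_1,v_1\rangle$. This proves \eqref{limit}.
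\end{proof}

By \eqref{E1}, the modulus of the full integrand of \eqref{Wj} is bounded by a spin-dependent constant times a product of functions $\Xi$. After the integration over $x_v,x'_v$ this leaves $\Phi^2\prod_i\Xi(g_i^{-1}g_{i+1})$ at each vertex. Part (a) with all $j_i=0$ shows that this is integrable, which is the absolute convergence announced after \eqref{Wj}.

\section{Sum over the bubble}
\label{sec:sum}

\noindent
We first reduce \eqref{Wj} to the scalar integrals of the previous section, using a variant of the coherent intertwiners of \cite{LS}.

Let $e=(v,v')$ be an edge. One internal face $f$ runs along it and one, $f'$, runs against it. Denote their spins by $j_1$ and $j_2$. Replacing $g_{ve}$ with $g_{ve}k$ and averaging over $k\in K$ does not change \eqref{Wj}. (If $g_{ve}$ is the fixed variable, we compensate with a left translation at $v$.) The average inserts in the middle of $e$ the projector $\Pi_e$ on the invariants of
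\be
H_{j_1}\otimes\bar H_{j_2}\otimes U_e,\qquad U_e=H_{J_e}\otimes\bar H_{J'_e}.
\ee
Each spin $L$ occurs in $U_e$ at most once. Put $N=j_1+j_2$ and $\mu=j_2-j_1$. There is one unit invariant $\iota_L$ for each $L$ in $U_e$ with $|\mu|\le L\le N$ and $L-\mu\in\mathbb Z$. If $\xi_L\in U_e$ is the unit vector of spin $L$ and weight $\mu$, we can take
\be
\iota_L=\Gamma_L^{1/2}\,\Pi_e\big(u_{j_1j_1}\otimes\bar u_{j_2j_2}\otimes\xi_L\big),\qquad
\Gamma_L=\begin{pmatrix}j_1&j_2&L\\j_1&-j_2&\mu\end{pmatrix}^{-2}.
\label{iota}
\ee
This $3j$ symbol is elementary \cite{Edmonds}:
\be
\Gamma_L=\frac{(N-L)!\,(N+L+1)!}{(2j_1)!\,(2j_2)!}=(N+L+1)\prod_{i=|\mu|+1}^{L}\frac{N+i}{N-i+1}.
\ee
The last product is at most $\exp[L^2/(N-L+1)]$. Therefore
\be
\Gamma_L\le e^2(N+L+1)\quad\text{if }N\ge L^2,\qquad \Gamma_L/N\to1\quad\text{as }N\to\infty.
\label{Gamma}
\ee

Take $\psi$ and $\psi'$ to be products of unit intertwiners. This is no restriction, since the dimension of $\mathcal K_{J,\tilde J}$ is polynomially bounded in $\bar J$. Write $\Pi_e=\sum_L|\iota_L\rangle\langle\iota_L|$ and use \eqref{iota}. The two projectors that appear on each edge are absorbed again in the integrals over $g_{ve}$ and $g_{v'e}$. Every matrix of an internal face now stands between two highest weight vectors, and we obtain
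\be
W_\bj=\prod_fd_{j_f}\sum_{L_e}\ \prod_e\Gamma_{L_e}\prod_vI_\bj[F_v].
\label{factor}
\ee
The function $F_v$ is built from the parts of the boundary faces that lie at $v$. We cut these faces at the midpoints of the edges, attach $\xi_{L_e}$ on the source side and its conjugate on the target side, and integrate over $x_v$ and $x'_v$.

The function $F_v$ is left invariant, and it depends on the internal spins only through the differences $\mu_e$. By \eqref{E1} it satisfies $|F_v|\le C\bar J^C\Phi^2$, and it is continuous because $\Xi^{n_v}$ is integrable. The vector projected in \eqref{iota} has weight zero, so the integrand of $I_\bj[F_v]$ is invariant under $g_{ve}\to g_{ve}m_\vartheta$. Both parts of the Proposition apply.

\begin{proof}[Proof of Theorem \ref{t1}]
The spins of adjacent faces differ by at most $2\bar J$, so $|j_f-j|\le2N_f\bar J$ for all $f$. Each internal intertwiner space has dimension at most $2\bar J$. The number of terms in $w_j$ is thus at most $C\bar J^C$, and a change of orthonormal intertwiner basis costs a factor of the same kind. It suffices to bound one term of \eqref{factor}.

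Fix a large constant $C_0$. If $j\ge C_0\bar J^2$, all the $d_{j_f}$ are within a factor two of $d_j$, and the bound in \eqref{Gamma} holds on every edge. By part (a) of the Proposition, the term is at most $C\bar J^C$ times $d_j$ to the power
\be
N_f+E-2\sum_v(n_v-1)=2+V-2E=-\omega .
\label{count}
\ee
If $j<C_0\bar J^2$, expand the unit intertwiners in the magnetic basis. This produces at most $C\bar J^C$ terms. Each is bounded by a constant, by \eqref{E1} and part (a) with all $j_i=0$. Since $d_j^{\,\omega}\le C\bar J^C$ in this range, the bound follows.
\end{proof}

For unit intertwiners and fixed boundary spins, the same argument shows that a vertex amplitude is $O(j^{2-3n_v/2})$. This is $j^{-5/2}$ for the vertices $\mathrm v_a^\pm$ of \cite{II} and $j^{-4}$ for the vertices $\mathrm v_{ab}$. With twelve face weights, the total exponent is $12-8\cdot\frac52-6\cdot4=-32$.

\begin{proof}[Proof of Theorem \ref{t2}]
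Write $j_f=j+\delta_f$ with $\delta_{f_0}=0$. Only finitely many $\delta$ contribute, and for large $j$ the range of each $L_e$ does not depend on $j$. The sum $\sum_L|\xi_L\rangle\langle\xi_L|$ is then the projector on the subspace of $U_e$ of weight $\mu_e=\delta_{f'}-\delta_f$.

For an arbitrary assignment of weights $\mu=(\mu_e)$, let $F^\mu(g)$ be the function $\langle\Psi_{\psi'}(g),\Psi_\psi(g)\rangle$ with these projectors inserted in the middle of the edges. Equations \eqref{limit}, \eqref{Gamma}, \eqref{factor} and \eqref{count} give
\be
\lim_{j\to\infty}d_j^{\,\omega}w_j=\frac1{(1+\gamma^2)^{\omega+2}}\sum_\delta\int\dd's\ F^{\mu(\delta)}(\tau_s).
\label{sumdelta}
\ee

Now multiply all the $g_{ve}$ at one vertex by $m_\vartheta$ on the left. This leaves $F^\mu$ unchanged. At $g_{ve}=\tau_{s_{ve}}$ the element $m_\vartheta$ can be moved to the right, where it produces the phase $\exp(i\vartheta\sum_{e\ni v}\pm\mu_e)$, with the plus sign for outgoing edges. Hence $F^\mu(\tau_s)=0$ unless $\mu$ is a one-cycle of $\mathcal S$.

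On a sphere, every one-cycle with values in $\frac12\mathbb Z$ equals $\mu(\delta)$ for exactly one $\frac12\mathbb Z$-valued $\delta$ with $\delta_{f_0}=0$. The sum in \eqref{sumdelta} can therefore be extended to all $\mu$. The projectors then add up to the identity on each edge, which gives \eqref{Q}.
\end{proof}

To obtain \eqref{trunc}, note that $d_j$ runs over the integers, so $\sum_{j>\Lambda}w_j[\chi]$ has the stated asymptotics. The other terms omitted from $W^\Lambda$ have $\Lambda-2N_f\bar J<j\le\Lambda$. By Theorem \ref{t1}, for each spin network they add up to at most $C\bar J^C\Lambda^{-\omega}$. (If $\Lambda<4N_f\bar J$, the factor $\Lambda^{-\omega}$ is obtained by increasing the power of $\bar J$.) For smooth $\chi$ their total is $O(\Lambda^{-\omega})$.

\section{The leading coefficient}
\label{sec:nonzero}

\noindent
We now prove Theorem \ref{t3}, which shows that the exponent $\omega$ cannot be improved.

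(i) If all boundary spins vanish, every matrix in \eqref{Q} is the positive function $\Xi$. Then $Q=(1+\gamma^2)^{-\omega-2}\prod_vq_v$, with
\be
q_v=\int\dd s_2\cdots\dd s_{n_v}\int\dd x\,\dd x'\ \Xi(x'^{-1}x)^{\epsilon_v}\prod_{i=1}^{n_v}\Xi(x^{-1}a_{s_i})\,\Xi(x'^{-1}a_{s_i})>0 .
\ee
Here $s_1=0$, and $\epsilon_v$ is one at a corner and zero otherwise. The numbers $q_v$ do not depend on $\gamma$.

(ii) The spin network coefficients of $\chi_{H,t}$ have Gaussian decay, locally uniformly in $H$ and in $\mathrm{Re}\,t>0$. By Theorem \ref{t1}, $Q$ grows at most polynomially in the spins. So $Q[\chi_{H,t}]$ is holomorphic in $H$ and $t$. Its average over $H_\ell\in K$ is the positive number found in (i), and so is its limit as $t\to\infty$ at fixed $H$. It therefore vanishes identically neither in $H$ at fixed $t$, nor in $t$ at fixed $H$.

(iii) The projection of $\Psi_\psi(1)$ on $\bigotimes H_{\tilde J_v}$ is $\ev(\mathcal B\psi)$, where $\mathcal B=\bigotimes_v\mathcal B_v$. The operator $\mathcal B_v$ is the restriction to intertwiners of $\int\dd x\bigotimes_\ell\D^{J_\ell}(x)$. The product runs over the links at the past node of $v$, with conjugate matrices on outgoing links. For an intertwiner $\iota$,
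\be
\langle\iota,\mathcal B_v\iota\rangle=\int_0^\infty\dd r\,\sinh^2r\ \Big\langle\iota,\bigotimes_\ell\D^{J_\ell}(a_r)\,\iota\Big\rangle .
\ee
At $\gamma=0$ the matrices $\D^J(a_r)$ are positive definite by \eqref{rho}, so $\mathcal B$ is invertible.

For complex $\gamma$, the moduli of the entries \eqref{rho} are at most $5\,\Xi(a_r)\,e^{Jr|\mathrm{Im}\,\gamma|}$. There are at least three links, so $\mathcal B_v$ extends analytically to a strip around the real axis. (On outgoing links we continue $\rho_{-m}$ in place of $\bar\rho_m$.) Thus $\mathcal B$ is invertible for $\gamma$ outside a discrete set. In that case $\ev(\mathcal B\psi)\neq0$ outside a proper subspace. Since $\Psi_\psi(\tau_s)$ is continuous in $s$, this implies $Q(\psi,\psi)>0$. \qed

\medskip
On the two-complex of \cite{II}, the hypothesis of (iii) is met with arbitrarily large spins. Choose any spins $J_e$ for which the six nodes $\mathrm N^p_{ab}$ admit nonzero intertwiners. Every past link joins one of these nodes to a corner, so the product of the six intertwiners is a nonzero vector in $\bigotimes_eH_{J_e}$. Decompose it according to the total spin at each corner. Any nonzero component determines spins $\tilde J_v$ with $\ev\ne0$.

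\section{Concluding remarks}

\noindent
The amplitude of \cite{II} is finite without any regularization of its bubble. A cutoff $\Lambda$ on the internal spins produces an error $(Q+o(1))/[31\,(2\Lambda)^{31}]$. The symmetry reduced model of \cite{II} retains only terms with $\delta=0$, and it is finite by Theorem \ref{t1}. Exponential suppression fails because the screw motions $\tau_s$ form a manifold of configurations on which the large spin factors neither decay nor oscillate.

The exponent also fixes the limits of convergence. When $Q\ne0$, the insertion of $d_{j_f}^{\,k}$ for an internal face gives a convergent sum exactly when $k<31$. If the weights of the internal faces are changed to $d_j^{\,\alpha}$, the sum converges exactly when $\alpha<43/12$.

For a bubble with two vertices and three faces, $\omega=2$ and the error in \eqref{trunc} is of order $\Lambda^{-1}$. This is the rate fitted in \cite{DFW} for two-vertex diagrams with three unbounded faces. The other faces of those diagrams are attached differently, so the agreement is only a consistency check.

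Some questions remain open. We have not shown that $Q(\psi,\psi)>0$ for every nonzero $\psi$. The limit $j\to\infty$ is taken at a fixed boundary state, so it does not determine how the tunnelling probability depends on the mass. Finally, a triangulation of the shell with interior points produces several bubbles that share faces, and is not covered by our proof.

\appendix

\section{Estimates on the matrix elements}

\noindent
We realize $\pi_j$ on $L^2(\mathbb C,\dd^2\zeta/\pi)$ \cite{Ruhl} by
\be
(\pi_j(g)u)(\zeta)=\frac{\eta_j(g_{11}+g_{21}\zeta)}{|g_{11}+g_{21}\zeta|^2}\,u\Big(\frac{g_{12}+g_{22}\zeta}{g_{11}+g_{21}\zeta}\Big),\qquad
\eta_j(\lambda)=\Big(\frac\lambda{|\lambda|}\Big)^{2j}|\lambda|^{2i\gamma j}.
\label{rep}
\ee
The opposite sign convention for the representation labels amounts to $\gamma\to-\gamma$. The basis of $H_j$ is
\be
u_{jm}(\zeta)=\sqrt{d_j\tbinom{2j}{j+m}}\ \zeta^{j-m}(1+|\zeta|^2)^{-1-j+i\gamma j}.
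\ee
We have $\D^j(ka_rk')=D^j(k)\diag(\rho_m(r))D^j(k')$, where the $D^j$ are Wigner matrices. The substitution $|\zeta|=e^{r/2-y}$ gives
\be
\rho_m(r)=2d_j\binom{2j}{j+m}\int_{\mathbb R}\frac{e^{2my}\,\dd y}{[4(\cosh^2y+\varsigma^2)]^{j+1}}\left[\frac{\cosh(y+r/2)}{\cosh(y-r/2)}\right]^{i\gamma j},\qquad\varsigma=\sinh\frac r2 .
\label{rho}
\ee
Complex conjugation of $\rho_m$ is equivalent to $m\to-m$, and also to $\gamma\to-\gamma$. The first fact gives $\overline{\D^j(g)}=D^j(w)\D^j(g)D^j(w)^{-1}$ with $w=i\sigma_2$. The trace of any product of these matrices is therefore real. Since $\D^j(g)^\dagger=\D^j(g^{-1})$, the trace is unchanged when a face is reversed. The second fact gives $\D^j_{-\gamma}(g^\dagger)=\D^j_\gamma(g)^\dagger$.

\medskip
\noindent\emph{Proof of \eqref{E1}.} Bounds of this form with spin-dependent constants appear in \cite{EP,Kaminski}; we need a uniform constant. The case $j=0$ is trivial. For $j\ge1/2$, take the modulus in \eqref{rho}, sum over $m$ with the binomial formula, and set $p=\tanh y$:
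\be
\sum_m|\rho_m|\le d_j\int_0^1\frac{\dd p}{[1+\varsigma^2(1-p^2)]^{j+1}}\le d_j\int_0^1\frac{\dd p}{[1+\varsigma^2(1-p)]^{j+1}}\le\frac{d_j}{j\varsigma^2}\le\frac4{\varsigma^2}.
\ee
Also $|\rho_m|\le1$ by unitarity. Thus $\|\D^j\|\le\min(1,4/\varsigma^2)\le5/\cosh^2(r/2)\le5\,\Xi$.

\medskip
\noindent\emph{Proof of \eqref{E2}.} The concentration of $\phi_j$ near the diagonal matrices has been studied in number theory \cite{BHMM}. We give a direct proof of the form used here.

Let $z=(z_1,z_2)$ be the unit row vector proportional to $(1,\zeta)$. Put $A=|z_1|^2$ and $A'=|(zg)_1|^2/\|zg\|^2$. Then $1-A=|z_2|^2$ and $1-A'\ge|z_1g_{12}+z_2g_{22}|^2/\|g\|^2$. It follows that
\be
|g_{12}|^2\le2|z_1g_{12}+z_2g_{22}|^2+|z_2|^2\big(2|g_{22}|^2+|g_{12}|^2\big)\le2\|g\|^2\,(2-A-A'),
\ee
and so $AA'\le\exp(-|g_{12}|^2/(2\|g\|^2))$.

The product $|u_{jj}|\,|\pi_j(g)u_{jj}|$ contains the factor $(AA')^j$. We bound $(AA')^{j/2}$ by its supremum and apply the Cauchy-Schwarz inequality to the rest. After a change of variables, both resulting integrals equal $d_j\int(1+|\zeta|^2)^{-2-j}\dd^2\zeta/\pi=d_j/(j+1)\le2$. Hence
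\be
|\phi_j(g)|\le2\exp\big(-j|g_{12}|^2/(4\|g\|^2)\big).
\ee
Applying this to $g^\dagger$ and $-\gamma$ gives the same bound with $g_{21}$ in place of $g_{12}$. The geometric mean of the two bounds is \eqref{E2}.

\medskip
\noindent\emph{Proof of \eqref{E3}.} The case $j=0$ is immediate, so let $j\ge1/2$. For $g=ka_rk'$ define unit vectors by $k^{-1}\sigma_3k=\vec n\cdot\vec\sigma$ and $k'\sigma_3k'^{-1}=\vec n'\cdot\vec\sigma$. Then
\be
q\equiv\frac{|g|_o^2}{\|g\|^2}=\frac12\Big(1-\frac{\Tr g\sigma_3g^\dagger\sigma_3}{\|g\|^2}\Big)=\frac{1-\vec p\cdot\vec n'}2,\qquad
\vec p=\Big(\frac{n_1}{\cosh r},\frac{n_2}{\cosh r},n_3\Big).
\ee
Let $\theta$ be the angle between $\vec p$ and $\vec n'$. The number $2q$ is at least $(1-\cos\theta)/2$. It is also at least $1-|\vec p\,|\ge\frac12(1-|n_3|)\tanh^2r$. Averaging the two bounds,
\be
8q\ge(1-\cos\theta)+(1-|n_3|)\tanh^2r .
\ee
Under $\dd k\,\dd k'$ the variables $\cos\theta$ and $|n_3|$ are independent and uniformly distributed. So $\int\dd k\,\dd k'\,e^{-\kappa q}\le32/(\kappa\tanh r)^2$ for $\kappa>0$.

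By \eqref{E1} and \eqref{E2}, $|\phi_j|\le5\,\Xi^{1-\epsilon}e^{-\epsilon jq/8}$ for $0<\epsilon<1$. The left side of \eqref{E3} is therefore at most
\be
\frac C{\epsilon^2j^2}\int_0^\infty\dd r\,\cosh^2r\ \Xi^{1-\epsilon}e^{-\nu r},
\ee
and the integral is finite for $\epsilon<\nu-1$.

\medskip
\noindent\emph{Proof of \eqref{E4}.} Write $\Xi_i=\Xi(x^{-1}g_i)$. H\"older's inequality gives
\be
\Phi\le\prod_i\Big(\int\dd x\,(\Xi_i\Xi_{i+1})^{n/2}\Big)^{1/n}.
\ee
Let $0<\epsilon<1/2$. From $\Xi\le1$, $\Xi\le C_\epsilon e^{-(1-\epsilon)r}$ and the triangle inequality,
\be
(\Xi_i\Xi_{i+1})^{n/2}\le C_{\epsilon,n}\,e^{-(1-\epsilon)(n/2-1-\epsilon)r_i}\ \Xi_i^{1+\epsilon}\,\Xi_{i+1}.
\ee
As a spherical function, $\Xi$ satisfies $\int\dd k\,\Xi(gkg')=\Xi(g)\Xi(g')$. Hence
\be
\int\dd x\ \Xi_i^{1+\epsilon}\,\Xi_{i+1}=\Xi(g_i^{-1}g_{i+1})\int\dd x\ \Xi(x)^{2+\epsilon},
\ee
and the last integral is finite. We obtain \eqref{E4} with $\beta=(1-\epsilon)(1-2\epsilon/n)$, which tends to one as $\epsilon\to0$.

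\medskip
\noindent\emph{The measure in \eqref{coord}.} Before the rescaling by $\sqrt{d_j}$, these are Bruhat coordinates, in which the Haar measure is a constant times $\dd^2b\,\dd^2c\,\dd s\,\dd\vartheta$. We find the constant at the identity. For $g=1+\frac12(\vec x+i\vec y)\cdot\vec\sigma+\dots$, our normalization is $\dd g=(\dd^3x/4\pi)(\dd^3y/16\pi^2)$. To first order $x_3=s$, $y_3=\vartheta-\gamma s$, $x_1-ix_2=b+\bar c$ and $i(y_1-iy_2)=b-\bar c$. The Jacobian is $4$, so the constant is $1/(16\pi^3)$, in agreement with \eqref{coord}.

\end{document}
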